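# Riehl's coskeletality theorem by double décalage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl proved that for every simplicial set $X$, the hom-spaces of the simplicial category $\mathfrak CX$ are 3-coskeletal. We give a short proof directly from the definition of $\mathfrak C$. After forgetting the first and last simplicial operators, $\mathfrak CX$ becomes a free simplicial category on cubes, so its hom-spaces become nerves of posets. Restoring the operators costs one degree of coskeletality at each end.

## 1. Introduction

Let $\mathfrak C$ be the left adjoint of the homotopy coherent nerve.

**Theorem A** (Riehl [R, Theorem 4.1]). *For every simplicial set $X$ and all vertices $x,y$, the simplicial set $\mathfrak CX(x,y)$ is 3-coskeletal. That is, for $n\ge4$ every map $\partial\Delta^n\to\mathfrak CX(x,y)$ extends uniquely to $\Delta^n$.*

**Previous work.** Riehl's proof, the only one I know of, starts from the Dugger–Spivak normal form for simplices of $\mathfrak CX(x,y)$ [DS, Corollary 4.8]. To obtain that normal form, one computes $\mathfrak C$ on necklaces and writes $\mathfrak CX(x,y)$ as a colimit over necklaces. One then shows that each equivalence class of flagged necklaces has a unique reduced representative. Given this, Riehl fills a sphere by assembling the flags of its inner faces and checking the two outer faces.

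Most of the work in this proof lies in the normal form, which now has other derivations. Riehl and Verity use simplicial computads and the inclusions $\mathfrak C\partial\Delta^n\subset\mathfrak C\Delta^n$ [RV, Proposition 4.4.7]. Lurie proves that $\mathfrak CX$ is free one degree at a time [K, Tag 00LA]. Haderi [Had] and Sukowski-Bang [S] recover the necklace description from general formulas for colimits. Rivera and Zeinalian give a cubical description [RZ].

**What is new.** Riehl observed that inner faces do not change the necklace of a simplex [R, Corollary 2.5]. We discard the outer faces *before* taking the colimit that defines $\mathfrak CX$. The colimit can then be read off from its universal property. Write $D$ for double décalage, which forgets the first and last face and degeneracy operators.

**Theorem B.** *The simplicial category $D\mathfrak CX$ has object set $X_0$. It is freely generated by one cube $(\Delta^1)^{m-1}$, from the first vertex of $\rho$ to the last, for each nondegenerate simplex $\rho\in X_m$ with $m\ge1$.*

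Theorem A follows from this by a formal lemma, a variant of one of Hackney's [Hac, §4].

Degree by degree, Theorem B is the known normal form in dimensions at least 2, and the cutting of chains in its proof is standard [K, Tag 00LF]. The simplification is that, after applying $D$, the generators themselves form simplicial sets. One universal property then identifies the simplices together with all the simplicial structure we need. The proof uses no category of necklaces, no reduction of representatives, no induction on skeleta, no formula for outer faces and no assembly of flags.

Section 2 recalls the definitions, and Section 3 contains the entire proof of both theorems. Section 4 is a supplement. It shows that the number 3 is optimal and gives short proofs of three further theorems of [R].

## 2. Definitions

We regard $\sigma\in X_m$ as a map $\Delta^m\to X$. We write $\sigma f$ for its precomposite with a monotone map $f$, and $\sigma|V$ for its face on a nonempty set $V\subseteq[m]$. Finite nonempty linear orders are identified with the ordinals $[m]$ when convenient.

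**The Eilenberg–Zilber lemma** [GZ, II.3.1]. *Every simplex is uniquely of the form $\rho s$, with $\rho$ nondegenerate and $s$ a monotone surjection.* This is the only result quoted in the proof of Theorems A and B.

**Simplicial categories.** A simplicial category is a simplicial object in $\mathbf{Cat}$ with a constant set of objects. Colimits are computed degreewise, since the object functor $\mathbf{Cat}\to\mathbf{Set}$ preserves colimits.

Suppose we are given a set of objects and a family of simplicial sets $K_e$, each with a source and a target object. The *free* simplicial category on these data has hom-spaces
$$\coprod_{\text{paths }(e_1,\dots,e_r)\text{ from }x\text{ to }y}K_{e_1}\times\dots\times K_{e_r},\tag{1}$$
where empty paths give the identities. A functor out of it is an assignment on objects together with an arbitrary map from each $K_e$ to the appropriate hom-space.

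**The functor $\mathfrak C$.** For a finite nonempty linear order $V$, let $Q(V)$ be the nerve of the poset of subsets of $V$ containing $\min V$ and $\max V$. Thus $Q[0]$ is a point and $Q[m]\cong(\Delta^1)^{m-1}$ for $m\geq1$. A monotone surjection $s\colon V\to W$ induces $s_*\colon Q(V)\to Q(W)$ by direct image.

The simplicial category $\mathfrak C\Delta^m$ has objects $0,\dots,m$. Its hom-space from $i$ to $j$ is $Q(\{i,\dots,j\})$ if $i\le j$, and is empty otherwise. Composition is union, and a monotone map $f$ acts by direct image $f_*$. By definition,
$$\mathfrak CX=\operatorname*{colim}_{\sigma\colon\Delta^m\to X}\mathfrak C\Delta^m .$$

**Décalage.** The *upper décalage* of a simplicial set $Y$ has $Y_{n+1}$ in degree $n$, with all face and degeneracy operators except the last ones. The *lower décalage* omits the first ones instead. Doing both gives $DY$:
$$(DY)_n=Y_{n+2},\qquad d_i^{DY}=d_{i+1},\qquad s_i^{DY}=s_{i+1}.$$
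We apply $D$ to a simplicial category by applying it to every hom-space. Since $D$ only reindexes degrees, it preserves colimits of simplicial categories.

## 3. The proof

### Proof of Theorem B

An $n$-simplex of a hom-space of $D\mathfrak C\Delta^m$ is a chain of sets
$$J\subseteq A_0\subseteq\dots\subseteq A_n\subseteq V,$$
and the simplicial operators leave $J$ and $V$ alone. So each nonempty $V\subseteq[m]$ gives a simplicial map
$$\iota_V\colon Q(V)\to D\mathfrak C\Delta^m(\min V,\max V),\qquad A_\bullet\mapsto\big(\{\min V,\max V\}\subseteq A_\bullet\subseteq V\big).$$
When $|V|=1$, this picks out an identity morphism.

Every chain is uniquely a composite of chains whose first set has exactly two elements. Indeed, the factors must be its intersections with the closed intervals between consecutive elements of $J$. Hence $D\mathfrak C\Delta^m$ is free on the cubes $Q(V)$ with $|V|\ge2$. For any monotone $f$ we have
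$$f_*\,\iota_V=\iota_{fV}\,(f|V)_*,\tag{2}$$
where $f|V$ denotes the surjection $V\to fV$.

Since $D$ preserves colimits, a simplicial functor $D\mathfrak CX\to\mathcal A$ is a family of functors $F_\sigma\colon D\mathfrak C\Delta^m\to\mathcal A$, one for each simplex $\sigma\in X_m$, such that $F_{\sigma f}=F_\sigma f_*$. Such a family gives an object $Fx$ for each vertex $x$, and maps
$$\varphi_\sigma=F_\sigma\iota_{[m]}\colon Q[m]\to\mathcal A\big(F\sigma(0),F\sigma(m)\big).$$
These satisfy
$$\varphi_x=\mathrm{id}_{Fx}\ \text{ for vertices }x,\qquad \varphi_{\sigma s}=\varphi_\sigma s_*\ \text{ for surjections }s.\tag{3}$$
They determine the family, because (2), applied to the inclusion of $V$ in $[m]$, gives
$$F_\sigma\iota_V=\varphi_{\sigma|V}.\tag{4}$$

Conversely, suppose we are given objects $Fx$ and maps $\varphi_\sigma$ satisfying (3). By freeness, (4) defines functors $F_\sigma$. They are compatible, since
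$$F_\sigma f_*\iota_V=\varphi_{\sigma|fV}\,(f|V)_*=\varphi_{(\sigma f)|V}=F_{\sigma f}\,\iota_V .$$

Functors $D\mathfrak CX\to\mathcal A$ therefore correspond to solutions of (3). By the Eilenberg–Zilber lemma, a solution is exactly an arbitrary choice of the objects $Fx$ and of the maps $\varphi_\rho$ for $\rho$ nondegenerate of positive dimension. This is the asserted universal property. ∎

### Undoing a décalage

For $n\ge2$, an *$n$-sphere* in $Y$ is a map $\partial\Delta^n\to Y$. Equivalently, it is a tuple $(y_0,\dots,y_n)$ of $(n-1)$-simplices with $d_iy_j=d_{j-1}y_i$ for $i<j$. For $k\ge1$, consider the property

> $(P_k)$: simplices of dimension $\ge k$ are determined by their faces, and spheres of dimension $>k$ have fillers.

This implies that $Y$ is $k$-coskeletal. It is called weak $(k-1)$-coskeletality in [K, Tag 052R].

**Lemma.** *If either décalage of $Y$ satisfies $(P_k)$, then $Y$ satisfies $(P_{k+1})$.*

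*Proof.* By symmetry, it suffices to treat the upper décalage $Y'$. For $n\ge k+1$, an $n$-simplex of $Y$ is an $(n-1)$-simplex of $Y'$, so it is determined by its faces $d_0,\dots,d_{n-1}$.

Let $(y_0,\dots,y_n)$ be a sphere in $Y$ with $n>k+1$. Then $(y_0,\dots,y_{n-1})$ is an $(n-1)$-sphere in $Y'$, so some $z\in Y_n$ has $d_iz=y_i$ for all $i<n$. For these $i$,
$$d_id_nz=d_{n-1}d_iz=d_{n-1}y_i=d_iy_n .$$
Thus $d_nz$ and $y_n$ have the same faces. Their dimension is at least $k+1$, so they are equal. ∎

### Proof of Theorem A

By Theorem B and (1), $D\big(\mathfrak CX(x,y)\big)$ is a disjoint union of products of cubes, so it is the nerve of a poset. The nerve of a poset satisfies $(P_1)$: a simplex is determined by its vertices, and the vertices of a sphere of dimension at least 2 form a chain. Applying the Lemma twice shows that $\mathfrak CX(x,y)$ satisfies $(P_3)$. ∎

## 4. Supplement: sharpness and further results

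We now write composition in $\mathfrak CX$ from left to right. For $\sigma\in X_m$ and $n\geq1$, let $\langle\sigma;A_1,\dots,A_{n-1}\rangle$ be the image under $\mathfrak C\sigma$ of the $n$-simplex
$$\{0,m\}\subseteq A_1\subseteq\dots\subseteq A_{n-1}\subseteq[m].$$
For $n=1$ we write $\langle\sigma\rangle$.

By Theorem B, each simplex of dimension $n\ge2$ in a hom-space has a unique *normal form*: a product of such symbols, with each $\sigma$ nondegenerate of positive dimension. Applying $s_0$ and its retraction $d_1$ gives the same statement for $n=1$. In the same way, each vertex is uniquely a product of nondegenerate edges of $X$. Degenerate edges of $X$ represent identities.

The edge $\langle\sigma\rangle$ runs from the *long edge* $\sigma|\{0,m\}$ to the product of the *spine* edges $\sigma|\{i,i+1\}$. For $A=\{a_0<\dots<a_r\}$, the definitions give
$$d_0\langle\sigma;A\rangle=\prod_{i=1}^r\big\langle\sigma|[a_{i-1},a_i]\big\rangle,\qquad d_1\langle\sigma;A\rangle=\langle\sigma\rangle,\qquad d_2\langle\sigma;A\rangle=\langle\sigma|A\rangle.\tag{5}$$

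If $\sigma=\rho s$ is the Eilenberg–Zilber decomposition, call $\rho$ the *root* of $\sigma$. We have $\langle\rho s\rangle=\langle\rho\rangle$. So $\langle\sigma\rangle=\langle\tau\rangle$ exactly when $\sigma$ and $\tau$ have the same root.

**Sharpness** (compare [R, Example 4.3]). Let $X=\Delta^3/\partial\Delta^3$, with nondegenerate 3-simplex $\rho$. Put $a=\langle\rho;\{0,1,3\}\rangle$ and $b=\langle\rho;\{0,2,3\}\rangle$. By (5), $d_1a=d_1b$, and the outer faces of $a$ and $b$ are identities. Hence $(\mathrm{id},b,a,\mathrm{id})$ is a 3-sphere. A filler would be an edge between the two incomparable vertices of the square $Q[3]$. So the hom-space is not 2-coskeletal.

For the next two results we use the following standard facts [J].

- Quasi-categories are the fibrant objects of a model structure whose cofibrations are the monomorphisms.
- Spine inclusions are trivial cofibrations in this model structure.
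- A simplicial set in which every spine extends uniquely to a simplex is the nerve of a category.

**Corollary 1** ([R, Theorem 3.1]). *If $X$ is a quasi-category, then every horn $\Lambda^2_1\to\mathfrak CX(x,y)$ has a filler.*

*Proof.* Let $u,v$ be edges with $d_0u=d_1v$. Write $u=u_1\cdots u_k$ with $k\ge1$, where each $u_i$ has the form $\langle\sigma\rangle$ with $\dim\sigma\ge1$. If $u$ is an identity, use a degenerate edge for $\sigma$.

The map $d_1$ sends each letter of $v$ to a word of length at most one. So we can factor $v=v_1\cdots v_k$ with $d_1v_i=d_0u_i$. Fillers can be composed, so we may assume that $u=\langle\sigma\rangle$ and $v=\langle\tau_1\rangle\cdots\langle\tau_r\rangle$, with all $\dim\tau_i\geq1$.

The spine of $\sigma$ and the sequence of long edges of the $\tau_i$ agree after degenerate edges are deleted. We make them agree exactly by replacing $\sigma$ with a degeneracy and inserting degenerate edges among the $\tau_i$. This changes neither $u$ nor $v$.

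Let $A=\{0=a_0<\dots<a_r=N\}$, where $a_i-a_{i-1}=\dim\tau_i$. Then $\sigma$ and the $\tau_i$ define a map
$$K=\Delta^A\cup\bigcup_i\Delta^{[a_{i-1},a_i]}\longrightarrow X .$$
The subcomplex $K\subseteq\Delta^N$ is obtained from the spine of $\Delta^N$ by attaching simplices along their spines, with $\Delta^A$ attached last. By two-out-of-three, $K\to\Delta^N$ is a trivial cofibration. So the map extends to some $\omega\in X_N$, and by (5), $\langle\omega;A\rangle$ fills the horn. ∎

**Corollary 2** ([R, Theorem 5.1]). *Let $X$ be a quasi-category. If all $\Lambda^3_1$-horns in the hom-spaces of $\mathfrak CX$ have fillers, then $X$ is the nerve of a category. In particular, this holds if the hom-spaces are quasi-categories.*

*Proof.* In any simplicial set, two 2-simplices $a,b$ with the same $d_0$ and $d_2$ give a $\Lambda^3_1$-horn
$$H(a,b)=(s_1d_0a,\,-,\,a,\,b).$$

*Step 1: in a hom-space, such $a$ and $b$ are equal.* Define the weight of an edge with normal form $\prod\langle\rho_i\rangle$ to be $\sum\dim\rho_i$. By symmetry, assume that the weight of $d_1a$ is at most that of $d_1b$. Let $z=\prod\langle\rho_i;A_i,B_i\rangle$ be the normal form of a filler of $H(a,b)$. Then
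$$d_1a=\prod\langle\rho_i\rangle,\qquad d_1b=\prod\langle\rho_i|B_i\rangle.$$
The weight inequality forces $B_i=[\dim\rho_i]$ for all $i$. So $z=s_2a$, and $b=d_3z=a$.

Applying this to $\langle\sigma;\{0,1,n\}\rangle$ and $\langle\tau;\{0,1,n\}\rangle$, and using (5), we obtain:

> $(*)$ If $\sigma,\tau\in X_n$ agree on the faces $\{0,1,n\}$ and $[1,n]$, then they have the same root.

*Step 2: two 2-simplices $\alpha,\beta$ of $X$ with the same spine are equal.* This is immediate if both are degenerate, so assume that $\beta$ is nondegenerate. Let $\omega$ fill $H(\alpha,\beta)$ in $X$. By $(*)$, $\omega$ and $s_2\alpha$ have the same root $\rho$. This is the root of $\alpha$, so $\dim\rho\le2$. The nondegenerate 2-simplex $\beta=d_3\omega$ factors through $\rho$. Hence $\beta=\rho=\alpha$.

*Step 3: for $n\ge3$, two $n$-simplices $\sigma,\tau$ with the same spine are equal.* By Step 2 they have the same edges. By induction on $n$, they have the same proper faces. By $(*)$ they have the same root, so they are equal unless both are degenerate.

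Suppose then that $\sigma=s_i\sigma'$ and $\tau=s_j\tau'$ with $i\le j$. If $i<j$, then $\sigma=s_id_i\tau=s_js_id_i\tau'$. So in all cases both simplices lie in the image of $s_j$, and $\sigma=s_jd_j\sigma=s_jd_j\tau=\tau$.

Spines extend because $X$ is a quasi-category, and we have shown that they extend uniquely. ∎

**Corollary 3** ([R, Theorem 6.4] for nerves). *Suppose that no nondegenerate simplex of $X$ has a degenerate spine edge, as is the case for the nerve of a category. Then $\mathfrak CX(x,y)$ is 2-coskeletal.*

*Proof.* By hypothesis, the restriction of a nondegenerate simplex to an interval is nondegenerate. Let $c=\prod\langle\rho_i;A_i\rangle$ be in normal form. By (5), the normal form of $d_0c$ is obtained from that of $d_1c$ by cutting each $\rho_i$ at $A_i$. The dimensions of the pieces recover the $A_i$, so $c$ is determined by $d_0c$ and $d_1c$.

Since $(P_3)$ holds, it remains only to fill a 3-sphere $(y_0,y_1,y_2,y_3)$. As $d_1y_2=d_1y_1$, we have normal forms
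$$y_2=\prod\langle\rho_i;A_i\rangle,\qquad y_1=\prod\langle\rho_i;B_i\rangle.$$
The word $d_0y_1=d_0y_0$ is obtained from $d_0y_2=d_1y_0$ by further cutting, so $A_i\subseteq B_i$ for all $i$.

Put $z=\prod\langle\rho_i;A_i,B_i\rangle$, so that $d_1z=y_1$ and $d_2z=y_2$. By the simplicial identities, $d_0z$ and $y_0$ have the same $d_0$ and $d_1$, so they are equal. The same argument then gives $d_3z=y_3$. ∎
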